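# Strichartz estimates with angular regularity for the inverse-square potential: a short proof by the Mellin transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miao, Zhang and Zheng on Strichartz estimates with angular regularity for $\partial_t^2-\Delta+a|x|^{-2}$. The proof combines the classical Strichartz estimate for the free wave equation with one inequality for Mellin multipliers, which follows from Sobolev embedding and Plancherel's theorem. It uses no dyadic decomposition, no large-order Bessel asymptotics, and no previously known space-time estimate for the equation with potential. It also removes the $\varepsilon$-loss of angular regularity.

## 1. Introduction

Let $n\ge3$, $\lambda=\frac{n-2}2$ and $a>-\lambda^2$. Let $P_a$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$ on $\mathbb R^n$, and let $u$ solve
$$\partial_t^2u+P_au=0,\qquad u(0)=u_0,\quad \partial_tu(0)=u_1 .$$
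Write $\langle\Omega\rangle=(1-\Delta_{\mathbb S^{n-1}})^{1/2}$ and
$$\mu_k=\lambda+k,\qquad \nu_k=\sqrt{\mu_k^2+a}\qquad(k=0,1,2,\dots).$$
Throughout, $2\le q<\infty$ and $2<r<\infty$, and we put
$$\delta=\frac12-\frac1r,\qquad \alpha=(n-1)\delta,\qquad \gamma=n\delta=\alpha+\delta,\qquad s=\gamma-\frac1q,\qquad \sigma=\frac2q-\alpha .$$
Implicit constants depend only on $n,a,q,r$.

**Theorem 1.** *Suppose that*
$$\frac1q<\alpha\le\frac2q\qquad\text{and}\qquad \gamma<1+\nu_0. \tag{1}$$
*Then*
$$\|u\|_{L^q_tL^r_x(\mathbb R\times\mathbb R^n)}\lesssim \|\langle\Omega\rangle^\beta u_0\|_{\dot H^s}+\|\langle\Omega\rangle^\beta u_1\|_{\dot H^{s-1}}, \tag{2}$$
*where $\beta=\sigma$ if $(n,q)\ne(3,2)$, and $\beta=\frac12$ if $(n,q)=(3,2)$.*

This contains all of the main theorem of Miao, Zhang and Zheng [8, Theorem 1.1], as follows.

- Their range $\Lambda$ is defined by $q,r\ge2$ and the first condition in (1). This forces $q<\infty$ and $2<r<\infty$, except at $(n,q,r)=(3,2,\infty)$, which they exclude.
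- Their hypothesis $a>\frac1{(n-1)^2}-\lambda^2$ says that $\nu_0>\frac1{n-1}$. Since $\alpha\le1$, it gives $\gamma\le\frac n{n-1}<1+\nu_0$.
- Their angular exponents are at least as large as ours:

| Case | $\beta$ in [8] | $\beta$ in Theorem 1 |
|---|---|---|
| $n\ge4$ | $(1+\varepsilon)\sigma$ | $\sigma$ |
| $n=3,\ q>2$ | $(1+\varepsilon/2)\sigma$ | $\sigma$ |
| $n=3,\ q=2,\ 4<r<\infty$ | $1-2/r$ | $1/2$ |

### Previous results and proofs

*The free equation.* For $a=0$ and $\sigma=0$, (2) is the classical Strichartz estimate, whose endpoint is due to Keel and Tao [6]. For $\sigma>0$ and $n\ge4$, Sterbenz [12] proved (2) for all $\beta>\sigma$ and raised the question of reaching $\beta=\sigma$. Fang and Wang [4] covered the lower dimensions.

Shorter proofs were given by Rodnianski (appendix to [12]), by Jiang, Wang and Yu [5], who also obtained $\beta=1/q$, and by Cho and Lee [3]. These proofs localize in frequency and in space. The case $\beta=\sigma$ was known for $q\ge r$; see the account in [11, §3].

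*The equation with potential.* The case $\sigma=0$ is due to Planchon, Stalker and Tahvildar-Zadeh [10] for radial data, and to Burq and the same authors [2] in general. Zhang and Zheng [14] extended it to cones, under the sharp condition $\gamma<1+\nu_0$. I know of two routes to the full theorem of [8].

1. The original proof uses bounds for $J_\nu$ and $J_\nu'$ that are uniform through the turning point, and Littlewood–Paley theorems for the Hankel transform and for the sphere. It quotes from [2] both the Strichartz estimates for $P_a$ and an almost-orthogonality lemma.
2. One can transfer the free results above using the theorem of Miao, Su and Zheng [7] that the wave operators of $P_a$ are bounded on $L^p$. This also yields the range (1), and the exponent $\frac12$ for $(n,q)=(3,2)$. The deduction is immediate, but the proof in [7] is long. It needs Calderón–Zygmund theory, a multiplier theorem on the sphere, and expansions of hypergeometric kernels.

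### What is new

The main contribution is the proof. A single elementary inequality, Proposition 3, both removes the potential and yields the free estimates outside the classical range. All the information about Bessel functions that must be uniform in the order comes from one quotient of Gamma functions.

The proof reaches $\beta=\sigma$, which is optimal (Section 5). To my knowledge this is new for $q<r$ and $\sigma>0$, even when $a=0$. I do not claim that $\beta=\frac12$ is optimal for $(n,q)=(3,2)$.

Two ideas are borrowed. Comparing $u$ with the free wave that has the same Hankel data, and studying Hankel transforms through the Mellin transform, go back to [10] and are also used in [7]. Passing from $L^2$ estimates to Strichartz estimates by Sobolev embedding appears in Vilela [13] and in Rodnianski's argument.

## 2. Classical facts and a reduction

Let $\{Y_j\}$ be an orthonormal basis of $L^2(\mathbb S^{n-1})$ consisting of spherical harmonics, with $Y_j$ of degree $k_j$. Besides Hardy's inequality and complex interpolation [1], we use four classical facts.

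**(A) Sobolev embedding.** $H^\delta(\mathbb R)\subset L^r(\mathbb R)$ and $H^\alpha(\mathbb S^{n-1})\subset L^r(\mathbb S^{n-1})$.

**(B) The free Strichartz estimate** [6, Corollary 1.3]. If $\alpha=2/q$, then $\|e^{it\sqrt{-\Delta}}f\|_{L^q_tL^r_x}\lesssim\|f\|_{\dot H^s}$. (Recall that $r<\infty$.) This is the only space-time estimate we quote. Both routes described above also rest on it.

**(C) The formulas of Weber and Stirling** [9, 10.22.43 and 5.11.2]. For $\nu>0$ and $\frac12<\operatorname{Re}z<1+\nu$,
$$\int_0^\infty x^{-z}J_\nu(x)\,dx=M_\nu(z):=2^{-z}\,\frac{\Gamma\big(\frac{\nu+1-z}2\big)}{\Gamma\big(\frac{\nu+1+z}2\big)},$$
and the integral converges absolutely. The function $\psi=\Gamma'/\Gamma$ satisfies $\psi(\zeta)=\log|\zeta|+O(1)$ on each half-plane $\operatorname{Re}\zeta\ge c>0$.

**(D) Separation of variables** (Hankel's inversion theorem; see [2, §2.1]). Put
$$H_\nu h(\rho)=\int_0^\infty(\rho\tau)^{-\lambda}J_\nu(\rho\tau)\,h(\tau)\,\tau^{n-1}d\tau,\qquad \mathcal H_a\Big(\sum_j g_jY_j\Big)=\sum_j\big(H_{\nu_{k_j}}g_j\big)Y_j .$$
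Then $\mathcal H_a$ is unitary on $L^2(\mathbb R^n)$, and $\mathcal H_a^{-1}P_a\mathcal H_a$ is multiplication by $\tau^2$, where $\tau$ is the radial variable.

Let $\mathcal D$ be the space of finite sums $g=\sum_jg_j(\tau)Y_j$ with $g_j\in C_c^\infty(0,\infty)$. Define
$$U_ag(t)=\mathcal H_a(e^{it\tau}g),\qquad \|g\|_{s,\beta}^2=\sum_j(1+k_j)^{2\beta}\int_0^\infty\tau^{2s}|g_j(\tau)|^2\,\tau^{n-1}d\tau .$$
To prove Theorem 1 it suffices to show that
$$\|U_ag\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\beta}\qquad(g\in\mathcal D). \tag{3}$$

Indeed, Hardy's inequality gives $\|P_a^{1/2}f\|_2\approx\|\nabla f\|_2$. By interpolation and duality, $\|P_a^{b/2}f\|_2\approx\|f\|_{\dot H^b}$ for $|b|\le1$. Under (1) the number $s=\delta+(\alpha-\frac1q)$ lies in $(0,1)$, so this applies to $b=s$ and to $b=s-1$. By (D),
$$u(t)=U_ag_+(t)+U_ag_-(-t),\qquad g_\pm=\tfrac12\big(\mathcal H_a^{-1}u_0\mp i\tau^{-1}\mathcal H_a^{-1}u_1\big).$$
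Since $\mathcal H_a$ commutes with $\langle\Omega\rangle$, the norms $\|g_\pm\|_{s,\beta}$ are controlled by the right side of (2). Finally, $\mathcal D$ is dense for the norm $\|\cdot\|_{s,\beta}$, and convergence of $g$ in this norm implies convergence of $U_ag$ in $L^\infty_t\dot H^s$. So (3) extends to $g_\pm$.

## 3. An inequality for Mellin multipliers

We normalize the Mellin transform as
$$\mathcal Mh(z)=\int_0^\infty\rho^{\frac n2-z}h(\rho)\,\frac{d\rho}\rho .$$

**Lemma 2.** *(i) Let $\nu>0$, $h\in C_c^\infty(0,\infty)$ and $\operatorname{Re}z<1+\nu$. Then the integral $\mathcal M(H_\nu h)(z)$ converges absolutely, and*
$$\mathcal M(H_\nu h)(z)=M_\nu(z)\,\mathcal Mh(-z).$$
*(ii) Fix $\nu_*>0$ with $\gamma<1+\nu_*$. Then, uniformly in $\nu\ge\nu_*$ and $\eta\in\mathbb R$,*
$$|M_\nu(\gamma+i\eta)|+|\partial_\nu M_\nu(\gamma+i\eta)|\le C_{\gamma,\nu_*}(\nu+|\eta|)^{-\gamma}.$$

*Proof.* (i) We have $H_\nu h(\rho)=O(\rho^{\nu-\lambda})$ as $\rho\to0$. Bessel's equation and integration by parts give $\rho^{2N}H_\nu h=H_\nu(A^Nh)$ for all $N$, where $A=-\partial_\tau^2-\frac{n-1}\tau\partial_\tau+\frac{\nu^2-\lambda^2}{\tau^2}$. So $H_\nu h$ decays rapidly at infinity.

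Hence the integral converges absolutely for $\operatorname{Re}z<1+\nu$, and both sides of the identity are holomorphic there. They agree for $\frac12<\operatorname{Re}z<1+\nu$, by Fubini's theorem, the substitution $x=\rho\tau$ and (C). They therefore agree on the whole half-plane.

(ii) Put $\zeta=\frac12(\nu+1-\gamma+i\eta)$. Then $\operatorname{Re}\zeta\ge\frac12(\nu_*+1-\gamma)>0$, $|\zeta|\approx\nu+|\eta|$, and
$$M_\nu(\gamma+i\eta)=2^{-\gamma-i\eta}\,\Gamma(\bar\zeta)/\Gamma(\zeta+\gamma).$$
Since $|\Gamma(\bar\zeta)|=|\Gamma(\zeta)|$, (C) gives
$$\log|M_\nu|=-\gamma\log2-\int_0^\gamma\operatorname{Re}\psi(\zeta+x)\,dx=-\gamma\log|\zeta|+O(1)$$
and
$$\partial_\nu M_\nu/M_\nu=\tfrac12\big(\psi(\bar\zeta)-\psi(\zeta+\gamma)\big)=O(1).\qquad\square$$

We say that a linear operator $T$ on $\mathcal D$ *has symbol $(m_k)$ on the line $\operatorname{Re}z=\gamma$* if $Tg(t,\rho\theta)=\sum_jw_j(t,\rho)Y_j(\theta)$, where
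$$\mathcal M[w_j(t,\cdot)](z)=m_{k_j}(z)\,\mathcal M[e^{it\tau}g_j](-z)\qquad(\operatorname{Re}z=\gamma)$$
and the integral on the left converges absolutely.

By Lemma 2(i), $U_a$ has symbol $M_{\nu_k}$ whenever $\gamma<1+\nu_0$. In particular, $U_0$ has symbol $M_{\mu_k}$ for every $r\in(2,\infty)$, because $\gamma<\frac n2=1+\mu_0$.

**Proposition 3.** *Let $2\le q<\infty$, $2<r<\infty$ and $\beta\in\mathbb R$; condition (1) is not assumed. Suppose that $T$ has symbol $(m_k)$ on $\operatorname{Re}z=\gamma$, and that*
$$\big\|\langle\eta\rangle^\delta m_k(\gamma+i\eta)\big\|_{L^q_\eta(\mathbb R)}\lesssim(1+k)^{\beta-\alpha}\qquad\text{for all }k\ge0.$$
*Then $\|Tg\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\beta}$ for all $g\in\mathcal D$.*

*Proof.* For $h\in C_c^\infty(0,\infty)$ put
$$Eh(t,\eta)=\int_0^\infty e^{it\tau+i\eta\log\tau}h(\tau)\,\frac{d\tau}\tau,$$
and let $\|\cdot\|_*$ denote the norm of $L^2(d\tau/\tau)$. Plancherel's theorem, in the variables $\log\tau$ and $\tau$ respectively, gives
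$$\|Eh(t,\cdot)\|_{L^2_\eta}=\sqrt{2\pi}\,\|h\|_*\quad\text{for every }t,\qquad \|Eh(\cdot,\eta)\|_{L^2_t}=\sqrt{2\pi}\,\|\tau^{-1/2}h\|_*\quad\text{for every }\eta .$$
These identities give the cases $q=\infty$ and $q=2$ of the inequality
$$\|m(\eta)\,Eh(t,\eta)\|_{L^q_tL^2_\eta}\le\sqrt{2\pi}\,\|m\|_{L^q}\,\|\tau^{-1/q}h\|_* . \tag{4}$$

The other cases follow by interpolation. Explicitly, let $\phi,m\ge0$ be simple functions with $\|\phi\|_2=\|m\|_q=1$. By the two identities, the $L^2(\mathbb R^2)$-valued holomorphic function
$$\zeta\mapsto\phi(t)^{1-\zeta}\,m(\eta)^{q\zeta/2}\,E\big(\tau^{\zeta/2-1/q}h\big)(t,\eta)$$
has norm at most $\sqrt{2\pi}\,\|\tau^{-1/q}h\|_*$ on the lines $\operatorname{Re}\zeta=0$ and $\operatorname{Re}\zeta=1$. The three lines theorem gives the same bound at $\zeta=2/q$. Taking the supremum over $\phi$ gives (4) for simple $m$, and monotone convergence gives it for all $m$.

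Now put $v_j(t,y)=e^{ny/r}w_j(t,e^y)$. Use polar coordinates with $|x|=e^y$. Applying (A) on the sphere, Minkowski's inequality, and then (A) on the line, we get
$$\|Tg(t)\|_{L^r(\mathbb R^n)}^2=\Big\|\sum_jv_j(t)Y_j\Big\|_{L^r(\mathbb R\times\mathbb S^{n-1})}^2\lesssim\sum_j(1+k_j)^{2\alpha}\|v_j(t)\|_{H^\delta(\mathbb R)}^2. \tag{5}$$
Since $\frac nr=\frac n2-\gamma$, the Fourier transform of $v_j$ in $y$ is
$$\widehat{v_j}(t,\eta)=\mathcal M[w_j(t,\cdot)](\gamma+i\eta)=m_{k_j}(\gamma+i\eta)\,E\big(\tau^{\frac n2+\gamma}g_j\big)(t,\eta).$$
By (4) and the hypothesis,
$$\|v_j\|_{L^q_tH^\delta_y}\lesssim(1+k_j)^{\beta-\alpha}\,\|\tau^{\frac n2+s}g_j\|_* .$$
Take the $L^{q/2}_t$ norm of (5) and use the triangle inequality. This gives
$$\|Tg\|_{L^q_tL^r_x}^2\lesssim\sum_j(1+k_j)^{2\beta}\|\tau^{\frac n2+s}g_j\|_*^2=\|g\|_{s,\beta}^2.\qquad\square$$

## 4. Proof of Theorem 1

We prove (3). Write $z=\gamma+i\eta$.

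### Step 1. Removing the potential

Assume (1), and let $\nu_*=\min(\mu_0,\nu_0)$, so that $\gamma<1+\nu_*$. Every $\nu$ between $\mu_k$ and $\nu_k$ satisfies $\nu\ge\nu_*$ and $\nu\approx1+k$. Moreover,
$$|\nu_k-\mu_k|=\frac{|a|}{\nu_k+\mu_k}\lesssim\frac1{1+k}.$$
Since $\gamma-\delta=\alpha$, Lemma 2(ii) gives
$$\langle\eta\rangle^\delta\Big(|M_{\mu_k}(z)|+(1+k)\,\big|M_{\nu_k}(z)-M_{\mu_k}(z)\big|\Big)\lesssim(1+k+|\eta|)^{-\alpha}.$$
Because $\alpha>1/q$, the $L^q_\eta$ norm of the right side is $C(1+k)^{1/q-\alpha}$. Proposition 3 yields
$$\|U_0g\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\frac1q},\qquad\|U_ag-U_0g\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\frac1q-1}\le\|g\|_{s,0}. \tag{6}$$

Adding these proves (3) with $\beta=1/q$, which settles the case $(n,q)=(3,2)$. In all other cases, since $\sigma\ge0$, it remains only to prove
$$\|U_0g\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\sigma}\qquad\text{for }\tfrac1q<\alpha\le\tfrac2q. \tag{7}$$

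### Step 2. The free wave

Fix $q$ with $(n,q)\ne(3,2)$, and let $r$ vary. Then $\frac2q<\frac{n-1}2$, so every $\alpha\in(0,\frac2q]$ corresponds to some $r\in(2,\infty)$. The quantities $1/r$, $s$ and $\sigma$ are affine functions of $\alpha$.

On spherical harmonics of degree $k$, put $K=(1+k)^2$. Define $Lg$ by replacing each coefficient $w_j(t,\rho)$ of $U_0g$ by the following average of its dilates:
$$K\int_0^1w_j(t,x\rho)\,x^{K+\frac n2}\,\frac{dx}x .$$
Put $R=U_0-L$. The operators $L$ and $R$ do not depend on $r$. (The choice of $K$ is suggested by the Knapp example of Section 5, which stays coherent for time $N^2$ at angular frequency $N$.)

By Fubini's theorem, this averaging multiplies the Mellin transform by $K\int_0^1x^{K+z-1}dx=K/(K+z)$. So for every $r\in(2,\infty)$, the operators $L$ and $R$ have symbols
$$m^L_k(z)=\frac K{K+z}\,M_{\mu_k}(z),\qquad m_k^R(z)=\frac z{K+z}\,M_{\mu_k}(z).$$
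We have $|K+z|\gtrsim K+|\eta|$, and $\langle\eta\rangle^\delta|M_{\mu_k}(z)|\lesssim\langle\eta\rangle^{-\alpha}$ by Lemma 2(ii). For $0<\alpha\le\frac2q\le1$ it follows that
$$\langle\eta\rangle^\delta|m_k^L(z)|\lesssim\frac{K\,|\eta|^{-\alpha}}{K+|\eta|},\qquad \langle\eta\rangle^\delta|m_k^R(z)|\lesssim\frac{\langle\eta\rangle^{1-\alpha}}{K+|\eta|}\le(K+|\eta|)^{-\alpha}.$$
The first majorant lies in $L^q_\eta$ when $\alpha<1/q$, and the second when $\alpha>1/q$. In each case the substitution $\eta=K\eta'$ shows that its norm is a constant times
$$K^{\frac1q-\alpha}=(1+k)^{\sigma-\alpha}.$$
By Proposition 3, the estimate
$$\|Tg\|_{L^q_tL^r_x}\lesssim\|g\|_{s,\sigma} \tag{8}$$
therefore holds

- for $T=L$ when $0<\alpha<\frac1q$;
- for $T=R$ when $\frac1q<\alpha\le\frac2q$.

At $\alpha=\frac2q$, (8) also holds for $T=U_0$. This is exactly (B), since $U_0g(t)=e^{it\sqrt{-\Delta}}\mathcal H_0g$ and $\|\mathcal H_0g\|_{\dot H^s}=\|g\|_{s,0}$. By subtraction, (8) holds for $L=U_0-R$ at $\alpha=\frac2q$.

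Thus $L$ satisfies (8) at both $\alpha=\frac1{2q}$ and $\alpha=\frac2q$. The norms $\|\cdot\|_{s,\sigma}$ are $L^2$ norms with the weights $\tau^s(1+k)^\sigma$, and $1/r$, $s$, $\sigma$ are affine in $\alpha$. Complex interpolation [1, Theorems 5.1.1, 5.1.2 and 5.5.3] gives (8) for $L$ at every intermediate $\alpha$.

Hence both $L$ and $R$ satisfy (8) for $\frac1q<\alpha\le\frac2q$. Adding the two estimates gives (7), and Theorem 1 is proved. $\square$

## 5. Sharpness

This section is not needed for the proof of Theorem 1.

**The angular exponent.** Assume (1) and $\sigma>0$, and suppose that (2) holds for some $\beta<\sigma$. We may take $\beta\ge0$. Then (3) holds, and the second estimate in (6), together with density, gives
$$\|e^{it\sqrt{-\Delta}}f\|_{L^q_tL^r_x}\lesssim\|\langle\Omega\rangle^\beta f\|_{\dot H^s}.$$
As in [12], test this on the Knapp example $\hat f(\xi)=\chi(\xi_1-2,N\xi')$. Here $\chi\ge0$ is a nonzero smooth function supported in the unit ball, and $N$ is large.

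The right side is $O(N^{\beta-\frac{n-1}2})$. For a small constant $c$, the wave has size $\gtrsim N^{-(n-1)}$ on the set where $|t|\le cN^2$, $|x_1+t|\le c$ and $|x'|\le cN$. So the left side is $\gtrsim N^{\sigma-\frac{n-1}2}$, a contradiction as $N\to\infty$. Thus $\beta\ge\sigma$ is necessary, for every $a$ allowed in Theorem 1.

**The condition on $a$** (compare [14]). Let $g\in\mathcal D$ be radial, nonnegative and nonzero. Then $|U_ag(t,x)|$ is comparable to $|x|^{\nu_0-\lambda}$ for small $|t|$ and $|x|$. This function lies in $L^r$ near the origin only if $\gamma<1+\nu_0$. So the second condition in (1) is necessary, whatever the value of $\beta$.
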